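\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,paralist}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calO}{\mathscr{O}}
\renewcommand{\aa}{\mathfrak{a}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grad}{grad}
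\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Symmetry of $b$-functions without reductivity]{On the symmetry of $b$-functions\\of nonreductive prehomogeneous determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $b$-function of a prehomogeneous determinant or a free divisor has a natural factor at each point of the cotangent bundle.
We prove that this factor is symmetric about $-1$ wherever the strong Koszul condition holds microlocally.
For an arbitrary prehomogeneous determinant, it is symmetric at every point with finite stabilizer.
The theorems of Granger and Schulze in the reductive case and of Narv\'aez Macarro in the strongly Koszul case both follow.

For every regular prehomogeneous determinant in dimension $n$, special or not, we obtain a functional equation and a symmetric factor of degree $n$ of the $b$-function.
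This factor is the whole $b$-function exactly if the group is reductive, which in the regular case is equivalent to being special.

The complementary factor need not be symmetric.
We also construct special linear free divisors whose $b$-function is not symmetric.
They are not reductive, which answers a question of de~Gregorio, Mond, and Sevenheck.
\end{abstract}

\maketitle
\tableofcontents

\section{Involutive and prehomogeneous determinants}\label{s1}

Prehomogeneous determinants were defined in \cite{GS10} to allow multiple components in the linear free divisors of \cite{BM06}.
We treat them together with the free divisors of \cite{Sai80}.

Let $V=\CC^n$ with coordinates $x$, and let $y$ be the dual coordinates on $V^*$.
Let $\calO$ be either $\CC[x]$ or $\CC\{x\}$, and let $\NN=\{0,1,2,\dots\}$.

\begin{dfn}\label{det}
Let $\delta_1,\dots,\delta_n$ be vector fields with coefficients in $\calO$ such that
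\[
[\delta_i,\delta_j]=\sum_kc_{ij}^k\delta_k,\quad c_{ij}^k\in\calO,\qquad f=\det(\delta_i(x_j))\ne0.
\]
We call the possibly nonreduced divisor $D$ of $f$ an \emph{involutive determinant}.
\end{dfn}

Taking the Lie derivative of $\delta_1\wedge\dots\wedge\delta_n=f\,\p_{x_1}\wedge\dots\wedge\p_{x_n}$ along $\delta_i$ gives
\begin{equation}\label{alpha}
\delta_i(f)=\alpha_if,\qquad\alpha_i=\dv\delta_i+\sum_jc_{ij}^j.
\end{equation}

Germs of free divisors are involutive determinants by Saito's criterion \cite[Thm.~1.8]{Sai80}.
A \emph{prehomogeneous determinant} is an involutive determinant with $\calO=\CC[x]$ and $\delta_i=\delta_{A_i}$.
Here $\delta_A=\ideal{Ax,\p_x}$, and $A_1,\dots,A_n$ is a basis of the Lie algebra $\gg$ of a connected algebraic group $G\subseteq\GL_V$.
It is a \emph{linear free divisor} if $f$ is reduced.
The open $G$-orbit is $U=V\setminus D$, and $f$ is a relative invariant with a nontrivial character $\chi$.
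We write $A_D=(\ker\chi)^\circ$ and $\aa_D=\ker d\chi$.

The dual action on $V^*$ has vector fields $\delta_A^*=-\ideal{A^ty,\p_y}$.
Their determinant $f^*$ may be zero.
If it is not, we denote its character by $\chi^*$.
Since $[\delta_A,\delta_B]=-\delta_{[A,B]}$, formula \eqref{alpha} becomes
\begin{equation}\label{chars}
d\chi=\tr-\tr\circ\ad,\qquad d\chi^*=-\tr-\tr\circ\ad.
\end{equation}
One calls $D$ \emph{reductive} if $G$ is reductive, and \emph{special} if $\chi=\det$.
It is \emph{regular} if $\grad\log r\colon U\to V^*$ is dominant for some relative invariant $r$.
A reductive $D$ is special by \eqref{chars} and regular by \cite[Prop.~2.24]{Kim03}.

\begin{lem}\label{reg}
If $D$ is regular, then $\psi=\grad\log f\colon U\to V^*$ is dominant.
\end{lem}

\begin{proof}
Up to constants, the relative invariants are the Laurent monomials $r=\prod f_i^{m_i}$ in the irreducible factors of $f$.
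Fix $x_0\in U$.
The equivariant map $\grad\log r$ is dominant exactly if $f^*(\sum m_i\grad\log f_i(x_0))\ne0$.
This is a Zariski open condition on the $m_i$, so we may take all $m_i>0$.
By \cite[Cor.~2]{DP03}, the degree of the projectivized gradient map of a homogeneous polynomial depends only on its zero set.
Hence $r$ can be replaced by $f$.
\end{proof}

Let $R=\calO\ideal{\p_x}[s]$ and $Q=Rf^s/Rf^{s+1}$.
The \emph{$b$-function} $B_D=B_f$ is the minimal polynomial of $s$ on $Q$.
Its roots are negative rational numbers \cite{Kas76}.
We call a polynomial $b$ \emph{symmetric} if $b(-s-2)=\pm b(s)$.
Our starting point is the following pair of results, \cite[Thms.~2.5 and 4.5]{GS10} and \cite[Thm.~4.1]{Nar15}.

\begin{thm}[Granger and Schulze]\label{GS}
The $b$-function of a reductive prehomogeneous determinant, or of a regular special linear free divisor, is symmetric.
\end{thm}

\begin{thm}[Narv\'aez Macarro]\label{NM}
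The $b$-function of a germ of a free divisor is symmetric if the logarithmic Spencer complex resolves $Rf^s$.
This is the case for strongly Koszul germs or, equivalently, for those of linear Jacobian type.
\end{thm}

The question of how these theorems are related is raised in \cite[\S6]{Nar15}.
The conjecture that $B_D$ is symmetric for all linear free divisors was refuted by del Valle Rodr\'\i guez \cite[\S7]{dVR25}, using a computer calculation in dimension~$5$.

Theorem~\ref{micro} gives a symmetry statement with no hypothesis on the group.
Theorem~\ref{main} applies it to all regular prehomogeneous determinants and contains Theorem~\ref{GS}.
For nonreductive groups these results concern factors of $B_D$.
This restriction cannot be avoided: by Theorem~\ref{counter}, neither regular nor special linear free divisors have a symmetric $B_D$ in general.

\section{Microlocal $b$-functions of involutive determinants}\label{s2}

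We filter $R$ by giving order $1$ to the $\p_{x_i}$ and to $s$, so that $S=\gr R=\calO[y,s]$.
Fix a point $p=(x_0,y_0)\in V\times V^*$, with $x_0=0$ if $\calO=\CC\{x\}$.
Let $\mm\subseteq S$ be the maximal ideal of $(p,0)$.
A finitely generated left or right $R$-module $M$ \emph{vanishes at $p$} if $(\gr M)_\mm=0$ for a good filtration on $M$.

We use the following standard facts (see \cite[Ch.~2]{Bjo79} or \cite[App.~D]{HTT08}).
Vanishing at $p$ is independent of the good filtration, and is inherited by submodules, quotients, and extensions.
For a complex $C$ with good filtrations, $\gr H_i(C)$ is a subquotient of $H_i(\gr C)$.
If $M$ vanishes at $p$, then so do all $\Ext^i_R(M,R)$.

\begin{dfn}
The \emph{$b$-function of $D$ at $p$} is the monic generator $B_{D,p}$ of the ideal of all $c\in\CC[s]$ for which $c(s)Q$ vanishes at $p$.
\end{dfn}

Clearly $B_{D,p}$ divides $B_D$.
By the graded Nakayama lemma, $B_{D,(x_0,0)}$ is the local $b$-function at $x_0$.
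The definition is modeled on the $b$-functions along Lagrangians in \cite{SKKO80}.
It should not be confused with $B_D/(s+1)$, which is also called the microlocal $b$-function.

The proof of symmetry uses the duality idea of \cite{Nar15}.
We apply it to a complex that is only required to be a resolution at $p$.
Put
\[
P_0=f,\qquad P_i=\delta_i-\alpha_is=f^s\delta_if^{-s},\quad i=1,\dots,n,
\]
and let $\sigma_1,\dots,\sigma_n\in S$ be the symbols of $P_1,\dots,P_n$.
For $i,j\ge1$, we have
\begin{equation}\label{brackets}
[P_i,P_j]=\sum_kc_{ij}^kP_k,\qquad[P_i,P_0]=\alpha_iP_0.
\end{equation}
So the free $\calO$-module $E=\bigoplus_{i=0}^n\calO P_i\subseteq R$ is closed under commutators.
Its standard complex \cite[\S4]{Rin63}, extended to $R$, is the complex of free left $R$-modules $C_k=R\otimes_\calO\bigwedge^kE$ with differential
\begin{align*}
d(r\otimes e_1\wedge\dots\wedge e_k)&=\sum_i(-1)^{i+1}re_i\otimes e_1\wedge\cdots\widehat{e_i}\cdots\wedge e_k\\
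&\quad+\sum_{i<j}(-1)^{i+j}r\otimes[e_i,e_j]\wedge e_1\wedge\cdots\widehat{e_i}\cdots\widehat{e_j}\cdots\wedge e_k.
\end{align*}
The module $\wt Q=H_0(C)=R/RE$ maps onto $Q$.

\begin{lem}\label{dual}
Assume that the kernel of $\wt Q\to Q$ and all $H_j(C)$ with $j>0$ vanish at $p$.
Then $B_{D,p}$ is symmetric.
\end{lem}

\begin{proof}
By \eqref{brackets} and \eqref{alpha}, the coefficients of $d(1\otimes P_0\wedge\dots\wedge P_n)$ are, up to sign,
\[
P_0'=f,\qquad P_i'=P_i-\alpha_i-\sum_jc_{ij}^j=\delta_i+\dv\delta_i-(s+2)\alpha_i,\quad i\ge1.
\]
Thus $M=H^{n+1}\Hom_R(C,R)$ is the right module $R/\sum_iP_i'R$.
Let $\iota$ be the anti-automorphism of $R$ that fixes $\calO$ and sends $\p_{x_i}$ to $-\p_{x_i}$ and $s$ to $-s-2$.
Then $\iota(P_i')=\pm P_i$, so $\iota$ identifies $c(s)M$ with $c(-s-2)\wt Q$ for every $c\in\CC[s]$.
On $S$ it induces $(y,s)\mapsto(-y,-s)$, which preserves the support of any graded module.

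Now take $c=B_{D,p}$.
By the hypothesis on the kernel, $c\wt Q$ vanishes at $p$.
Multiplication by $c$ on $\Ext^{n+1}_R(\wt Q,R)$ factors through $\Ext^{n+1}_R(c\wt Q,R)$, so its image vanishes at $p$.
In the spectral sequence
\[
\Ext^i_R(H_j(C),R)\Longrightarrow H^{i+j}\Hom_R(C,R),
\]
the terms with $j>0$ vanish at $p$.
Hence so does the cokernel of the edge map $\Ext^{n+1}_R(\wt Q,R)\to M$.
It follows that $c(s)M$ vanishes at $p$, and therefore so do $c(-s-2)\wt Q$ and $c(-s-2)Q$.
This means that $c(s)$ divides $c(-s-2)$.
\end{proof}

Under the hypothesis of Theorem~\ref{NM}, $C$ is the cone of the map between the Spencer resolutions of $Rf^{s+1}$ and $Rf^s$.
So that theorem follows from the case $p=(0,0)$ of Lemma~\ref{dual}.
The next definition and lemma localize the corresponding ones in \cite[\S\S1--2]{Nar15}.

\begin{dfn}
We call $D$ \emph{strongly Koszul at $p$} if $S_\mm/\ideal{f,\sigma_1,\dots,\sigma_n}$ is zero or has dimension $n$.
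\end{dfn}

\begin{lem}\label{koszul}
If $D$ is strongly Koszul at $p$, then the hypotheses of Lemma~\ref{dual} hold.
\end{lem}

\begin{proof}
Filter $C$ by giving order $0$ to the basis element $P_0$ of $E$ and order $1$ to the others.
By \eqref{brackets}, $\gr C$ is the Koszul complex of $f,\sigma_1,\dots,\sigma_n$.
If one of these is a unit in $S_\mm$, then all $H_j(C)$ vanish at $p$, including $\wt Q$.
Otherwise they form a regular sequence in $S_\mm$, in any order, and $H_j(C)$ vanishes at $p$ for $j>0$.

In the latter case, let $I=\sum_{i\ge1}RP_i$, $L=\Ann_Rf^s$, and $J=\ideal{\sigma_1,\dots,\sigma_n}\subseteq S$.
Then $J\subseteq\gr I\subseteq\gr L$.
If $P\in L$ has order $k$ and symbol $\sigma$, then the coefficient of $s^k$ in $f^{-s}P(f^s)$ is $\sigma(x,\grad\log f,1)$, which is therefore zero.
The ideal $J[1/f]$ is generated by the entries of $y-s\grad\log f$, so a power of $f$ multiplies $\sigma$ into $J$.
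As $f$ is not a zero divisor on $(S/J)_\mm$, we get $J_\mm=(\gr L)_\mm$.
Hence $L/I$ vanishes at $p$.
The kernel of $\wt Q\to Q$ is $(L+Rf)/(I+Rf)$, a quotient of $L/I$.
\end{proof}

\begin{thm}\label{micro}
The polynomial $B_{D,p}$ is symmetric in each of the following cases.
\begin{enumerate}[(a)]
\item $D$ is an involutive determinant which is strongly Koszul at $p$.
\item $D$ is any prehomogeneous determinant, and $p$ has finite stabilizer in $A_D$.
\end{enumerate}
\end{thm}

\begin{proof}
Case (a) combines Lemmas~\ref{dual} and \ref{koszul}.

In case (b), choose the basis of $\gg$ such that $d\chi(A_1)=1$ and $A_2,\dots,A_n\in\aa_D$.
Then $\sigma_1=\ideal{A_1x,y}-s$, and $\sigma_i=\ideal{A_ix,y}$ for $i\ge2$.
The differential of $\ideal{Ax,y}$ at $p$ is $(A^ty_0,Ax_0)$, which is nonzero for $0\ne A\in\aa_D$.
So $d\sigma_1,\dots,d\sigma_n$ are independent at $(p,0)$.
Thus $S_\mm/\ideal{\sigma_1,\dots,\sigma_n}$ is zero or a regular local ring of dimension $n+1$.
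If the ring is zero, or if $f$ is nonzero in it, then (a) applies.

In the remaining case, $f$ vanishes on the zero set of the $\sigma_i$ near $(p,0)$.
So $(p,0)$ does not belong to
\[
W=\overline{\{(x,s\grad\log f(x),s)\mid x\in U,\ s\in\CC\}}.
\]
By \cite[Thm.~5.3]{Kas76}, the characteristic variety of $Rf^s$ over the Weyl algebra is the closure of the projection of $W$ to $V\times V^*$.
Since $ns-\ideal{x,\p_x}$ annihilates $f^s$, it follows that $\gr Rf^s$ is supported in $W$.
Hence $Q$ vanishes at $p$ and $B_{D,p}=1$.
\end{proof}

\begin{rmk}
Conormal varieties have dimension $n=\dim G$.
So case (b) covers the general point of every conormal variety with a dense $G$-orbit, and in particular of every good Lagrangian in the sense of \cite{SKKO80}.
Example~\ref{square} shows that one-dimensional stabilizers in $A_D$ cannot be admitted.
\end{rmk}

\section{$b$-functions of regular prehomogeneous determinants}\label{s3}

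In this section, $D$ is a regular prehomogeneous determinant and $U^*=\{f^*\ne0\}$.
We compute $B_{D,p}$ for $p\in\{0\}\times U^*$.
As in \cite{Gyo91} and \cite[Lem.~2.4]{GS10}, the tool is the Fourier transform.
In place of $f^*$ we use a rational relative invariant, in the spirit of M.~Sato's $b$-functions of characters \cite{SSM90}.

\begin{lem}\label{legendre}
The map $\psi$ is an isomorphism $U\to U^*$.
The function $g=1/(f\circ\psi^{-1})$ is a relative invariant with character $\chi^{-1}$, and $\grad\log g=\psi^{-1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{reg} and equivariance, $\psi(U)$ is the open orbit $U^*$.
For $y\in U^*$, the linear equations $\ideal{Ax,y}=d\chi(A)$, $A\in\gg$, have a unique solution $x$, which depends regularly on $y$.
They hold if $y=\psi(x)$, so this solution is inverse to $\psi$.
Equivariance gives $\delta_A^*(g)=-d\chi(A)g$, which says that $\grad\log g$ solves the same equations.
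\end{proof}

Write $g=g_1/g_2$ with coprime homogeneous polynomials $g_1,g_2$.
Neither has a zero in $U^*$.
By \eqref{chars}, the multivalued function $h=(gf^*)^{-1/2}$ on $U^*$ satisfies
\begin{equation}\label{h}
\delta_A^*(h)=\tr(A)\,h,\qquad A\in\gg.
\end{equation}
We view $N=Rf^s$ as a module over the Weyl algebra of $V^*$ through $y_i=\p_{x_i}$ and $\p_{y_i}=-x_i$.
We then denote its generator $f^s$ by $e$, and we put $\calN=N[1/f^*]$.

\begin{lem}\label{fourier}
The module $N$ embeds in $\calN$, which is free over $\CC[U^*][s]$ with basis $e$.
The $\p_{y_i}$ act on $e$ as they do on $g^{-s}h$.
\end{lem}

\begin{proof}
Let $0\ne q\in\CC[y,s]$ have top homogeneous part $q_0$, and let $0\ne a\in\CC[U][s]$ have leading coefficient $a_0$.
The coefficient of $s^{\deg q+\deg a}$ in $f^{-s}q(\p_x,s)(af^s)$ is $q_0(\psi,1)a_0$, which is nonzero as $\psi$ is dominant.
So $N$ is torsion free over $\CC[y,s]$.

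Under the above identification, $\delta_A=\delta_A^*-\tr(A)$, and hence
\[
\delta_A^*e=(s\,d\chi(A)+\tr(A))\,e.
\]
By Lemma~\ref{legendre} and \eqref{h}, $g^{-s}h$ satisfies the same equations.
The claims follow because the $\delta_A^*$ generate all vector fields on $U^*$.
\end{proof}

\begin{prp}\label{feq}
There is a monic polynomial $b_D$ of degree $n$ such that
\begin{equation}\label{fe}
g_1(\p_x)f^{s+1}=b_D(s)\,g_2(\p_x)f^s.
\end{equation}
For every $y_0\in U^*$, we have $b_D=B_{D,(0,y_0)}$.
\end{prp}

\begin{proof}
By Lemma~\ref{fourier}, $f^{s+1}=f(-\p_y)e=ae$ with $a\in\CC[U^*][s]$.
The leading term of $a$ is $f(\grad\log g)s^n=s^n/g$.
The equations $\delta_Af^{s+1}=(s+1)d\chi(A)f^{s+1}$ give $\delta_A^*(a)=d\chi(A)a$.
So $b_D=ag$ does not depend on $y$, and
\begin{equation}\label{shift}
f^{s+1}=b_D(s)\,g^{-1}e.
\end{equation}
Multiplying by $g_1$ yields \eqref{fe}.

Let $p=(0,y_0)$ and $c=B_{D,p}$.
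By \eqref{fe}, $g_2(\p_x)$ annihilates the generator of $b_DQ$.
As $g_2(y_0)\ne0$, this module vanishes at $p$, so $c$ divides $b_D$.

For the converse, grade $R$ by $\deg x_i=1$, $\deg\p_{x_i}=-1$, and $\deg s=0$.
The annihilator of $c(s)f^s$ in $Q$ is a graded left ideal.
It contains an operator, of order $k$ say, whose symbol is nonzero at $(0,y_0,0)$.
A monomial $x^\beta\p_x^\gamma s^j$ of order at most $k$ and degree $-k$ has $\beta=0$ and $j=0$.
So the component of degree $-k$ of this operator is $q(\p_x)$ for a polynomial $q$ with $q(y_0)\ne0$.
Then $q(y)c(s)e\in Rf^{s+1}\subseteq b_D\calN$ by \eqref{shift}, and $b_D$ divides $c$ by Lemma~\ref{fourier}.
\end{proof}

\begin{prp}\label{equiv}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $D$ is reductive.
\item $D$ is special.
\item $g$ is a polynomial.
\item $B_D=b_D$.
\end{enumerate}
\end{prp}

\begin{proof}
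We have noted that (a) implies (b).
If (b) holds, then $\chi^*=\chi^{-1}$ by \eqref{chars}, so $g$ is a constant multiple of $f^*$ and (c) holds.
If (c) holds, then $B_D$ divides $b_D$ by \eqref{fe}, which gives (d) by Proposition~\ref{feq}.

Assume (d), so that $b_D(s)f^s=P(s)f^{s+1}$ for some $P\in R$.
Using \eqref{shift}, we cancel $b_D$ in $\calN$ and find
\[
g^{-s}h=P(s)(g^{-s-1}h)
\]
for all $s\in\CC$, where $P(s)$ is an operator on $V^*$ with polynomial coefficients.
Suppose that $g$ has a pole along an irreducible hypersurface.
Choose $s$ such that $g^{-s-1}h$ has order $0$ along it.
At a general point of the hypersurface, the right-hand side is then holomorphic while the left-hand side has a pole.
This contradiction proves (c).

It remains to deduce (a) from (c).
The identity $f(\grad\log g)=1/g$ extends from $U^*$ to $\{g\ne0\}$.
So $\grad\log g$ maps $\{g\ne0\}$ to $U$, and $\psi\circ\grad\log g$ is the identity there.
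Thus $U^*=\{g\ne0\}$, and $\calN$ is generated over $\CC[y,s]$ by the $g^{-k}e$, $k\in\NN$.
Iterating \eqref{fe} gives
\[
b_D(s)b_D(s+1)\cdots b_D(s+k-1)\,g^{-k}e=f^{s+k}\in N.
\]
The roots of $b_D$ are negative, being roots of $B_D$.
So each element of $\calN/N$ is annihilated by a polynomial in $s$ with nonzero constant term.
Hence $s$ acts bijectively on $\calN/N$, and
\[
N/sN=\calN/s\calN=\CC[U^*]h.
\]
Setting $s=0$ maps $N/sN$ onto $\CC[x]$.
Followed by evaluation at $x=0$, this is a nonzero linear form which vanishes on the images of all $x_i=-\p_{y_i}$.
In other words, the connection $\CC[U^*]h$ has nonzero algebraic de~Rham cohomology in degree $n$.

An orbit map $G\to U^*$ is a finite \'etale Galois covering.
By \eqref{h}, it pulls $h$ back to a constant multiple of $\det$.
So the connection $\CC[U^*]h$ is an isotypic summand of $\CC[G]$ for the covering group, and $H^n_{\mathrm{dR}}(G)\ne0$.
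As a variety, $G$ is the product of a Levi subgroup $G_0$ and an affine space.
Therefore $H^n_{\mathrm{dR}}(G_0)\ne0$.
As $G_0$ is affine, this forces $\dim G_0=n$, that is, $G=G_0$.
\end{proof}

The points of $\{0\}\times U^*$ have finite stabilizer in $G$.
So Theorem~\ref{micro} and Propositions~\ref{feq} and \ref{equiv} prove the following result.

\begin{thm}\label{main}
Let $D\subseteq V$ be any regular prehomogeneous determinant, and let $n=\dim V$.
\begin{enumerate}[(a)]
\item The polynomial $b_D$ in the functional equation \eqref{fe} has degree $n$, divides $B_D$, and satisfies
\[
b_D(-s-2)=(-1)^nb_D(s).
\]
\item We have $\deg B_D\ge n$.
Equality holds if and only if $D$ is special, and if and only if $D$ is reductive.\qed
\end{enumerate}
\end{thm}

\begin{rmk}
Both classes in Theorem~\ref{GS} are regular and special, so that theorem is the case of equality in Theorem~\ref{main}.
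We also see that its second class is contained in the first: a regular special linear free divisor is always reductive.
\end{rmk}

\section{Examples}\label{s4}

\begin{exa}\label{square}
The group of matrices $\left(\begin{smallmatrix}a&0\\b&a\end{smallmatrix}\right)$ has determinant $f=x_1^2$, and $\dim A_D=1$.
Here $B_{D,(0,0)}=(s+\frac12)(s+1)$ is not symmetric.
\end{exa}

\begin{exa}
The nonreductive linear free divisor $f=(x_2^2+x_1x_3)x_3$ is regular, since its first factor is a nondegenerate quadric.
By \cite[Table~1]{GS10}, $B_D=(s+\frac34)(s+1)^2(s+\frac54)$.
Theorem~\ref{main} forces $b_D=(s+\frac34)(s+1)(s+\frac54)$.
\end{exa}

In the next series, Theorem~\ref{main} gives the symmetry of the whole $b$-function for divisors which are neither special nor Koszul free.

\begin{exa}
Let $V$ be the space of $m\times m$-matrices, $m\ge3$.
Let $G$ consist of the maps $X\mapsto aXb$, where $b$ is diagonal and $a$ preserves the line through the first basis vector $e_1$.
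Then $\dim G=m^2$.
The open orbit consists of the invertible $X$ for which no entry of $X^{-1}e_1$ is zero.
Its complement has the reduced equation
\[
f=\det X\cdot\Delta_1\cdots\Delta_m
\]
of degree $m^2$, where the $\Delta_j$ are the cofactors of the first row.
So $D$ is a linear free divisor.
It is regular because $\grad\log\det$ is the map $X\mapsto Y=(X^{-1})^t$.
It is not reductive, and hence not special.
On matrices whose columns lie in a plane containing $e_1$, the cross ratio of $e_1$ and the first three columns is invariant.
So there are infinitely many orbits, and $D$ is not Koszul free (see \cite[\S6]{GS10}).

Comparing characters shows that, up to constants,
\[
g=\frac{(\det Y)^{m+1}}{y_{11}\cdots y_{1m}},\qquad h=(\det Y)^{-m}.
\]
Thus $g^{-1}e$ corresponds to a power of $\det Y$ times $(y_{11}\cdots y_{1m})^{s+1}$.
The operator $\det Y\cdot\p_{y_{1j}}-t\,\p_{y_{1j}}(\det Y)$ sends $(\det Y)^t\varphi$ to $(\det Y)^{t+1}\p_{y_{1j}}\varphi$.
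Apply one such operator to $g^{-1}e$ for each $j$, with the appropriate $t\in\CC[s]$, and multiply by $\det Y$.
The result is a nonzero constant times $(s+1)^me$.
By \eqref{shift}, $B_D$ divides $(s+1)^mb_D$.
Theorem~\ref{main} now shows that $B_D=(s+1)^kb_D$ with $1\le k\le m$, so $B_D$ is symmetric.
\end{exa}

\section{$b$-functions of two solvable linear free divisors}\label{s5}

It is natural to ask whether $B_D$ itself is symmetric for all regular, or for all special, linear free divisors.
We show that both answers are negative.

Let $d\in\{1,2\}$.
On $\CC^{2d+6}$ we use coordinates $u,v,w_0,\dots,w_d$ and $u',v',w_0',\dots,w_d'$.
A prime on an expression exchanges the two sets of coordinates.
Put
\[
\phi=\sum_{i=0}^dw_iu^{d-i}v^i,\qquad F=u'\phi+u^{d+1}v',\qquad f_d=uu'FF',
\]
and let $D_d$ be the divisor of $f_d$.

\begin{lem}\label{lfd}
Both $D_1\subseteq\CC^8$ and $D_2\subseteq\CC^{10}$ are linear free divisors with a solvable nonreductive group.
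Moreover, $D_1$ is regular and $D_2$ is special.
\end{lem}

\begin{proof}
The polynomial $F$ is irreducible, being linear in $v'$ with coprime coefficients.
So $f_d$ is reduced of degree $2d+6$.
Consider the vector fields
\begin{align*}
\epsilon&=u\p_u+v\p_v+\sum_iw_i\p_{w_i},&
\zeta&=u\p_v-\sum_{i\ge1}iw_i\p_{w_{i-1}}-u'\p_{w_0'},\\
\tau&=v'\p_{v'}+\sum_i(w_i\p_{w_i}-iw_i'\p_{w_i'}),&
\nu_i&=u\p_{w_i}-v\p_{w_{i-1}},\quad1\le i\le d,
\end{align*}
and their primed versions.
The functions $u,u',F,F'$ have weights $1,0,d+1,1$ for $\epsilon$ and $0,0,1,0$ for $\tau$.
They are annihilated by $\zeta$ and the $\nu_i$.
Applying
\[
\epsilon,\epsilon',\tau,\tau',\zeta,\zeta',\nu_d,\dots,\nu_1,\nu_d',\dots,\nu_1'
\]
to $u,u',F,F',v,v',w_d,\dots,w_1,w_d',\dots,w_1'$ gives a triangular matrix with nonzero diagonal.
So these $2d+6$ linear logarithmic vector fields have a nonzero determinant.
It is divisible by $f_d$ and has the same degree.
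By Saito's criterion, $D_d$ is a linear free divisor and the vector fields form a basis of $\gg$.

They act by triangular matrices on $u,u',v,v',w_d,\dots,w_0,w_d',\dots,w_0'$, and $\zeta$ is nilpotent.
Hence $G$ is solvable and not a torus.

Both $d\chi$ and $\tr$ vanish on $\zeta$ and the $\nu_i$, and both take the value $d+3$ on $\epsilon$.
On $\tau$ their values are $1$ and $d+2-d(d+1)/2$, which agree for $d=2$.
So $D_2$ is special.

Let $d=1$, and consider the point where $u=u'=w_0=w_0'=1$ and the other coordinates vanish.
There $\grad\log f_1$ is the linear form
\[
\lambda=3u+3u'+v+v'+w_0+w_0'.
\]
The forms $\nu_1\lambda=-v$, $\tau\lambda=v'+w_0$, $\epsilon\lambda=3u+v+w_0$, $\zeta\lambda=u-u'-w_1$, and their primed versions span $V^*$.
So the orbit of $\lambda$ is open, and $D_1$ is regular.
\end{proof}

To exclude a root, we adapt the calculation for monomial ideals in \cite[\S4]{BMS06}.
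Its relation to polynomials with indeterminate coefficients is known from \cite{Mus22}.
Let $x=(x_k)$ and $z=(z_i)_{i\in I}$ be independent variables, where $I=I_1\sqcup I_2$.
Given monomials $x^m$ and $x^{m_i}$, put
\begin{equation}\label{generic}
\Phi=x^m\Bigl(\sum_{i\in I_1}z_ix^{m_i}\Bigr)\Bigl(\sum_{i\in I_2}z_ix^{m_i}\Bigr).
\end{equation}
A vector $\theta\in\CC^I$ has \emph{level $s$} if $\sum_{I_1}\theta_i=\sum_{I_2}\theta_i=s$.
We then set $\ell(\theta)=sm+\sum_i\theta_im_i$.

\begin{lem}\label{criterion}
Let $s_0\ne-1$.
Assume that for each $\theta$ of level $s_0$ there is a $\wt\theta\in\theta+\ZZ^I$ of level $s_0+1$ such that, for all $i$ and $k$,
\[
\theta_i\in\NN\ \Rightarrow\ \wt\theta_i\in\NN,\qquad-1-\ell_k(\theta)\in\NN\ \Rightarrow\ -1-\ell_k(\wt\theta)\in\NN.
\]
Then $B_\Phi(s_0)\ne0$.
\end{lem}

\begin{proof}
We use $R$ and $Q$ for the polynomial $\Phi$.
Put $\vartheta_i=z_i\p_{z_i}$, and let $J\subseteq\CC[s,\vartheta]$ be the ideal of operators that send $\Phi^s$ into $R\Phi^{s+1}$.
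It contains $s-\sum_{I_1}\vartheta_i$ and $s-\sum_{I_2}\vartheta_i$.
Moreover, $x_k\p_{x_k}\Phi^s=\ell_k(\vartheta)\Phi^s$.

Given $\theta$ of level $s_0$, decompose $\wt\theta-\theta=c^+-c^-$ and $\ell(\wt\theta)-\ell(\theta)=l^+-l^-$ into positive and negative parts.
The entries of $c^+-c^-$ sum to $1$ over each of $I_1$ and $I_2$.
So differentiating \eqref{generic} gives
\[
x^{l^-}\p_z^{c^+}\Phi^{s+1}=(s+1)^2x^{l^+}\p_z^{c^-}\Phi^s.
\]
Applying $\p_x^{l^+}z^{c^-}$ shows that $J$ contains
\[
(s+1)^2\prod_i\prod_{j=0}^{c_i^--1}(\vartheta_i-j)\prod_k\prod_{j=1}^{l_k^+}(\ell_k(\vartheta)+j).
\]
By hypothesis, this polynomial is nonzero at $(s_0,\theta)$.
Hence $J$ has no zero with $s=s_0$, and $1\in J+\ideal{s-s_0}$ by the Nullstellensatz.
So $Q=(s-s_0)Q$, and $s-s_0$ does not divide the minimal polynomial of $s$ on $Q$.
\end{proof}

\begin{prp}\label{roots}
For $d=1,2$, the $b$-function of $D_d$ vanishes at $-\frac12$ but not at $-\frac32$.
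\end{prp}

\begin{proof}
Consider the point where $u=u'=0$ and all other coordinates equal $1$.
As $f_d\in\ideal{u,u'}^4$, the log canonical threshold there is at most $\frac24$.
At this point $dF=du'$ and $dF'=du$, so each of $uu'$ and $FF'$ has normal crossings.
By the Cauchy--Schwarz inequality, $|f_d|^{-2c}$ is locally integrable for $c<\frac12$.
So the threshold is $\frac12$, and its negative is a root by \cite[Thm.~10.6]{Kol97}.

The polynomial
\[
\Phi=uu'(u'\phi+zu^{d+1}v')(u\phi'+z'(u')^{d+1}v)
\]
has the form \eqref{generic}, with coefficient variables $w_0,\dots,w_d,z$ and their primed versions.
On $zz'\ne0$, the substitution $w_i\mapsto zw_i$, $w_i'\mapsto z'w_i'$ turns it into $zz'f_d$.
So $B_{f_d}$ divides $B_\Phi$, and it suffices to verify the hypothesis of Lemma~\ref{criterion} for $s_0=-\frac32$.

Write vectors of level $s$ as $(a_0,\dots,a_d,t,a_0',\dots,a_d',t')$, and consider the functions
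\begin{align*}
K&=\sum_iia_i,&X&=-1-\ell_u=-1-2s-H-(d+1)t+t',\\
H&=\sum_i(d-i)a_i,&Y&=-1-\ell_v=-1-K-t'.
\end{align*}
The following four sums depend only on $s$, $t$, and $t'$:
\begin{equation}\label{sums}
\begin{aligned}
K+H&=d(s-t),&\quad X+H&=-1-2s-(d+1)t+t',\\
K+Y&=-1-t',&X+Y&=-2-(d+2)s-t.
\end{aligned}
\end{equation}

Fix $\theta$ of level $-\frac32$.
Call $t$, $X$, or $Y$ \emph{active} if its value at $\theta$ lies in $\NN$.
Call $K$ active if $a_1,\dots,a_d\in\NN$ at $\theta$, and $H$ active if $a_0,\dots,a_{d-1}\in\NN$ at $\theta$.
A sum in \eqref{sums} is active if both summands are.
The same applies to the primed functions.
An active function has a value in $\NN$ at $\theta$, and an integer value at each $\wt\theta\in\theta+\ZZ^I$ of level $-\frac12$.
We construct $\wt\theta$ in three steps.

\emph{Step 1.}
We find $\wt t\in t+\ZZ$ and $\wt t'\in t'+\ZZ$ for which the active ones among $t$, $t'$, and the eight sums become nonnegative at level $-\frac12$.

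If neither $t$ nor $t'$ is active, we subtract the same large integer from both.
Otherwise we may assume by symmetry that $t$ is active, and we put $\wt t=0$.
The sums $K+H$ and $K'+Y'$ are negative at $\theta$, hence inactive.
The new values of the other six are
\begin{align*}
K+Y&=-1-\wt t',&X+H&=\wt t',&X+Y&=\tfrac d2-1,\\
K'+H'&=-d(\tfrac12+\wt t'),&X'+H'&=-(d+1)\wt t',&X'+Y'&=\tfrac d2-1-\wt t'.
\end{align*}
Note that $\frac d2-1$ is zero whenever it is an integer.
If neither $t'$ nor $X+H$ is active, we subtract a large integer from $t'$.

Otherwise $t'\in\ZZ$, and we put $\wt t'=0$.
It remains to see that $K+Y$ and $K'+H'$ are inactive.
If $t'$ is active, then $K+Y$ is negative at $\theta$.
If $X+H$ is active, then $K$ is inactive because $K+H$ is.
Finally, if $K'+H'$ were active, then all $a_i'$ would be integers, whereas their sum is $-\frac32-t'$.

\emph{Step 2.}
With $\wt t$ and $\wt t'$ fixed, adding $1$ to $K$ adds $1$ to $X$, subtracts $1$ from $H$ and $Y$, and leaves the primed functions unchanged.
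Nonnegativity of the active functions among $K$ and $X$ thus imposes lower bounds on $\wt K\in K+\ZZ$, and those among $H$ and $Y$ impose upper bounds.
All these bounds lie in $K+\ZZ$.
By Step~1, no lower bound exceeds an upper bound.
So we can choose $\wt K$, and likewise $\wt K'$, such that all active functions take values in $\NN$.

\emph{Step 3.}
We need $\wt a\in a+\ZZ^{d+1}$ with $\sum\wt a_i=-\frac12-\wt t$ and $\sum i\wt a_i=\wt K$, such that $a_i\in\NN$ implies $\wt a_i\in\NN$.
For $d=1$, take $\wt a=(\wt H,\wt K)$.
For $d=2$, the solutions of the two equations form a coset of $\ZZ(1,-2,1)$.
If $a_1\notin\NN$, we add a large positive multiple of $(1,-2,1)$ to any solution.
If $a_1\in\NN$, we take the solution with $\wt a_1\in\{0,1\}$.
If then also $a_2\in\NN$, the function $K$ is active, so the integer $\wt a_2=(\wt K-\wt a_1)/2$ is nonnegative.
The same argument with $H$ applies to $\wt a_0$.
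Choosing $\wt a'$ in the same way completes the construction.
\end{proof}

Multiplying $f$ by a new coordinate $z$ replaces $G$ by $G\times\CC^*$.
This preserves the properties in Lemma~\ref{lfd}.
Moreover, $B_f$ divides $B_{zf}$, which divides $(s+1)B_f$.
So Lemma~\ref{lfd} and Proposition~\ref{roots} give our last result.

\begin{thm}\label{counter}
There are regular linear free divisors in every dimension $n\ge8$, and special linear free divisors in every dimension $n\ge10$, whose group is solvable and nonreductive and whose $b$-function is not symmetric.\qed
\end{thm}

\begin{rmk}
Thus neither ``regular'' nor ``special'' can be omitted from Theorem~\ref{GS}, and $b_D$ cannot be replaced by $B_D$ in the symmetry statement of Theorem~\ref{main}.
After \cite[Def.~2.1]{GMS09}, de~Gregorio, Mond, and Sevenheck leave open whether special linear free divisors are reductive.
The answer is yes for regular ones by Theorem~\ref{main}, and no in general by Theorem~\ref{counter}.
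We do not claim that the dimensions $8$ and $10$ are minimal.
In particular, we have not checked whether the example in \cite[\S7]{dVR25} is regular or special.
\end{rmk}

\end{document}
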